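# Kernel methods for sample-optimal learning of gauge constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Support vector machines (SVMs) can learn the plaquette constraint of the Ising gauge theory from raw spin configurations, but the amount of training data they need grows quickly with system size. In this paper we determine this growth exactly and then reduce it exponentially. For $n$ spins, we derive the limiting learning curve of polynomial-kernel SVMs. They need order $n^2$ samples to classify, although the Hamiltonian can be read from their decision function after $O(\log n)$ samples. We then construct a quartic kernel machine from products of the samples. It needs only $2\ln n/\ln(1+t^2)+O(1)$ samples, where $t$ is the mean plaquette. We derive its learning curve and prove that no algorithm has a better worst-case curve over a class of gauge theories with unknown geometry. In two dimensions, at every positive temperature, it classifies with fewer samples than any algorithm needs to identify the Hamiltonian.

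## I. Introduction

A learning algorithm is most useful to a physicist when its output can be read as a formula. It must also reach that formula from the data available, since every configuration has to be simulated or measured. The two demands are hardest to meet in systems with no conventional order parameter, where the signal is a small set of constraints hidden among many possible correlators.

The Ising gauge theory is the standard test case [1]. Ponte and Melko [2] showed numerically that an SVM with a quartic kernel separates its ground states from random spins, and that the decision function reveals the plaquettes. They also found that the required training set can become prohibitively large, and left the reason open. Tensorial kernels have since extracted constraints in frustrated magnets, using averages over known clusters of sites [3]. Rigorous guarantees exist for kernel classification of quantum phases [4] and for order visible in one- and two-point functions of local operators [5]. Exact learning curves are known for kernel regression on isotropic data [6], and random-feature methods have been found to struggle with classes that differ only in higher cumulants [7].

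The best sample bounds applicable to gauge constraints come from reconstructing the model. Logarithmically many samples suffice for low-density parity-check codes [8], higher-order Markov random fields [9], and stabilizer codes with low-weight checks [10]. Dense associative memories have also been shown to learn random parity-check codes [11]. To our knowledge, neither the SVM's learning curve for the gauge theory nor the optimal number of samples for classifying it has been determined.

In this paper we derive the first and find the second in the minimax sense. For the task of Ref. [2], with $n$ spins and $m$ samples per class, we show that the accuracy of the quartic SVM is
$$\Phi\big(\sqrt{3m}/(4n)\big)+o(1),$$
where $\Phi$ is the standard normal distribution function. A kernel machine built from products of the same samples achieves
$$\Phi\big(\sqrt{3\cdot 2^m/2}\,/n\big)+o(1).$$
Section III proves these formulas and extends them to positive temperature and higher dimensions. It then shows that the second machine is minimax optimal, including the constant inside $\Phi$. Finally, it shows that at positive temperature the machine works below the information-theoretic limit for reconstructing the model. All results are analytic and concern the limit $n\to\infty$.

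## II. Support Vector Machines

Given configurations $\sigma^{(i)}\in\{\pm1\}^n$ with labels $y_i=\pm1$, an SVM with kernel $K$ and regularization $C\in(0,\infty]$ maximizes
$$\sum_i\alpha_i-\frac12\sum_{i,j}\alpha_i\alpha_jy_iy_jK(\sigma^{(i)},\sigma^{(j)})$$
subject to $0\le\alpha_i\le C$ and $\sum_i\alpha_iy_i=0$. It classifies by the sign of the decision function
$$f(\sigma)=\sum_i\alpha_iy_iK(\sigma^{(i)},\sigma)+b .$$
By the Karush–Kuhn–Tucker conditions, $f$ is the unique optimal decision function whenever
$$f(\sigma^{(i)})=y_i,\qquad 0<\alpha_i<C\quad\text{for all }i,\qquad \sum_i\alpha_iy_i=0. \tag{1}$$
In this case every sample is a support vector, a familiar phenomenon in high dimensions [12].

Polynomial kernels are interpretable because they expand in the correlators $\sigma_S=\prod_{a\in S}\sigma_a$. Let $Z$ be a standard normal variable. For any fixed polynomial $G$,
$$G\Big(\frac{\sigma\cdot\sigma'}{\sqrt n}\Big)=\sum_{|S|\le\deg G}w_{|S|}\,\sigma_S\sigma'_S,\qquad w_j=n^{-j/2}\big[\mathbb E\,G^{(j)}(Z)+O(1/n)\big]. \tag{2}$$
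Indeed, the coefficient of $\sigma_S\sigma'_S$ in $(\sigma\cdot\sigma')^r$ counts the $r$-tuples in which exactly the elements of $S$ occur an odd number of times. For $|S|=j$, it vanishes unless $r-j$ is even and nonnegative. In that case it equals $\frac{r!}{(r-j)!}(r-j-1)!!\,n^{(r-j)/2}[1+O(1/n)]$. The count also shows that $w_j\ge0$ when $G$ has nonnegative coefficients.

## III. Results

We place spins on the $n=dL^d$ bonds of a periodic hypercubic lattice, with $d\ge2$ fixed and $L\to\infty$. The boundary $\partial S$ of a set of bonds consists of the sites touched by an odd number of them. We call $S$ closed if $\partial S=\emptyset$. The smallest nonempty closed sets are the plaquettes. A gauge transformation by site signs $u_x$ multiplies $\sigma_S$ by $\prod_{x\in\partial S}u_x$. In a gauge-invariant state, therefore, $\langle\sigma_S\rangle=0$ unless $S$ is closed.

We call a gauge-invariant state *admissible* if it has a set $\mathcal A$ of $P=\rho n$ *active* plaquettes such that, for some $t\in[0,1]$,
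$$\langle\sigma_p\rangle=t\,\mathbf 1[p\in\mathcal A],\qquad \sum_{q\in\mathcal A}|\mathrm{Cov}(\sigma_p,\sigma_q)|\le K_0(1-t^2)\quad(p\in\mathcal A). \tag{3}$$
Here $K_0\ge1$ is fixed and $\rho$ is bounded away from zero.

The uniform distribution $U$ is admissible with $t=0$. For $H=-\sum_p\sigma_p$, the following states are admissible with all plaquettes active:

- The ground-state ensemble in any dimension, with $t=1$.
- The 2d Gibbs state at any fixed $T>0$, with $\rho=1/2$. Its plaquettes are independent apart from the condition that their product is one. Up to exponentially small errors, they are uncorrelated and $t=\tanh(1/T)$.
- The Gibbs state in $d\ge3$ at any fixed $T>0$ where the specific heat per plaquette stays bounded, since the covariances are nonnegative by Griffiths' inequality.

Training samples are independent. *Accuracy* means the probability of correctly labeling a fresh sample, drawn from either class with probability $1/2$, averaged over training sets. No algorithm below is told the positions of the spins. We write $O_{\mathbb P}$ and $o_{\mathbb P}$ for bounds in probability.

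**Lemma 1.** *Fix $j$ and let $|S|\le j$. There are $O(n^{\lfloor j/4\rfloor})$ sets $S'$ with $|S'|=j$ and $\partial S'=\partial S$. There are $O(1)$ if $j=4$ and $S$ is not closed.*

*Proof.* The symmetric difference $S\triangle S'$ is closed and has at most $2j$ bonds. Its connected components that meet $S$ can be chosen in $O(1)$ ways. Every other component is closed, lies in $S'$, has at least four bonds, and can be chosen in $O(n)$ ways. If $j=4$, such a component must be all of $S'$, which forces $\partial S=\emptyset$. ∎

### A. Ising gauge theory with polynomial kernels

We first consider the method of Ref. [2]. Let $\mu_\pm$ be admissible states with the same active set and plaquette means $t_\pm$, and put $\Delta=t_+-t_-$. We train on $m$ samples from each state, using $K=g(\sigma\cdot\sigma'/\sqrt n)$. Here $g$ is a fixed polynomial of degree at least four with nonnegative coefficients. Define
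$$\gamma_4=\mathbb E\,g^{(4)}(Z),\qquad V=\mathrm{Var}\,g(Z),\qquad \gamma=\gamma_4/\sqrt V .$$

**Theorem 1.** *Suppose $m\to\infty$, $m=O(n^2)$, and $2/g(\sqrt n)\le C\le\infty$.*

*(i) The accuracy of the SVM is*
$$\Phi\Big(\frac{\gamma\rho\Delta^2}{n}\sqrt{\frac m8}\Big)+o(1). \tag{4}$$

*(ii) Suppose also that $\gamma>0$, that $\Delta$ is bounded below by a positive constant, and that $m\ge37\Delta^{-2}\ln n$. With probability tending to one, the $P$ largest four-spin coefficients of $f$ are those of the active plaquettes.*

*Proof.* **Moments.** Since $\sum_i\alpha_iy_i=0$, we may replace $K$ by $\kappa=K-w_0$. Average Eq. (2) over $\sigma'\sim\mu_y$. Only closed sets survive, and by Lemma 1 those with at least five bonds contribute $O(n^{-3/2})$. Taking $G=g,g^2,g^3,g^4$ gives, uniformly in $\sigma$,
$$\mathbb E_{\sigma'}\kappa=\frac{\gamma_4t_y}{n^2}\sum_{p\in\mathcal A}\sigma_p+O(n^{-3/2}),\qquad \mathbb E_{\sigma'}\kappa^2=V+o(1),\qquad \mathbb E_{\sigma'}\kappa^4=O(1). \tag{5}$$
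In particular, $\mathbb E_{\sigma'}\kappa=O(1/n)$.

Write $\kappa=\phi(\sigma)\cdot\phi(\sigma')$, with $\phi_S=\sqrt{w_{|S|}}\,\sigma_S$ for $S\neq\emptyset$. Let $\Sigma_y=\mathbb E_{\mu_y}\phi\phi^{\mathsf T}$. By Lemma 1, its diagonal block of degree $j\ge1$ has absolute row sums $O(n^{-j/2+\lfloor j/4\rfloor})$. The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. Hence
$$\|\Sigma_y\|=O(n^{-1/2}),\qquad \mathrm{tr}\,\Sigma_y^2=\mathbb E\kappa^2=O(1). \tag{6}$$

**The Gram matrix.** Let $M=2m$. The Gram matrix of $\kappa$ is $DI+Q$, where $D=g(\sqrt n)-w_0$ is at least of order $n^2$ and $Q$ has zero diagonal.

Expand $\mathbb E\,\mathrm{tr}\,Q^4$. A term with four distinct indices is the trace of a product of four matrices $\Sigma_\pm$, and is $O(1/n)$ by (6). Every other term is $O(1)$ by (5) and Hölder's inequality. Thus $\mathbb E\,\mathrm{tr}\,Q^4=O(M^4/n+M^3)=O(n^7)$, so $\|Q\|=o_{\mathbb P}(D)$.

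Given $\sigma^{(i)}$, the $i$th entry of $Qy$ or $Q\mathbf 1$ is a sum of independent terms. By (5), its fourth moment is $O(M^4/n^4+M^2)=O(M^2)$. Therefore
$$\|Qy\|_2,\ \|Q\mathbf 1\|_2=O_{\mathbb P}(M),\qquad \|Qy\|_\infty=O_{\mathbb P}(M^{3/4})=o_{\mathbb P}(D).$$

**The solution.** Put $\alpha_iy_i=(y_i+\delta_i)/D$ and $b=b'/D$. Since $\mathbf 1^{\mathsf T}y=0$, the equalities in (1) become
$$(DI+Q)\delta+Qy+b'\mathbf 1=0,\qquad \mathbf 1^{\mathsf T}\delta=0. \tag{7}$$
This system has a unique solution when $\|Q\|<D$. Multiplying it by $\delta^{\mathsf T}$ gives $\|\delta\|_2=O_{\mathbb P}(M/D)=O_{\mathbb P}(1)$. Multiplying it by $\mathbf 1^{\mathsf T}$ then gives $b'=-\mathbf 1^{\mathsf T}Qy/M+O_{\mathbb P}(1)$.

Pairs from different classes cancel in $\mathbf 1^{\mathsf T}Qy$. The two remaining sums have variance $O(m^2+m^3/n^2)=O(m^2)$, and their means follow from (5). We obtain
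$$b'=-\frac{m\gamma_4P}{2n^2}(t_+^2-t_-^2)+o_{\mathbb P}(\sqrt m). \tag{8}$$
In particular $b'=O_{\mathbb P}(n)$, and (7) gives
$$\|\delta\|_\infty\le\big(\|Qy\|_\infty+\|Q\|\,\|\delta\|_2+|b'|\big)/D=o_{\mathbb P}(1).$$
Thus $\alpha_i=[1+o_{\mathbb P}(1)]/D$ uniformly in $i$. All of (1) holds with probability tending to one, so this is the SVM solution.

**The test sample.** For a fresh $\sigma\sim\mu_y$,
$$Df(\sigma)=b'+\sum_iy_i\kappa(\sigma^{(i)},\sigma)+\sum_i\delta_i\kappa(\sigma^{(i)},\sigma).$$
Given the training set, the last sum has second moment at most $\|\Sigma_y\|(D+\|Q\|)\|\delta\|_2^2=o_{\mathbb P}(m)$.

Given $\sigma$, the middle sum has independent terms. By (5), Lyapunov's central limit theorem applies uniformly in $\sigma$. The variance is $2m[V+o(1)]$ and the mean is $m\gamma_4\Delta n^{-2}\sum_{p\in\mathcal A}\sigma_p+o(\sqrt m)$. By (3), the plaquette sum is $Pt_y+O_{\mathbb P}(\sqrt n)$. Adding (8), we find that $Df(\sigma)$ is asymptotically normal, with mean $y\,m\gamma_4P\Delta^2/(2n^2)$ and variance $2mV$. This proves (i).

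**The coefficients.** For $|S|=4$, the coefficient of $\sigma_S$ in $f$, divided by $mw_4/D>0$, is
$$\frac1m\sum_iy_i\sigma_S^{(i)}+o_{\mathbb P}(1),$$
uniformly in $S$. The first term has mean $\Delta\,\mathbf 1[S\in\mathcal A]$. By Hoeffding's inequality, it deviates by $u$ with probability at most $2e^{-mu^2/4}$. Take $u=0.66\Delta$ for the fewer than $n^4$ sets outside $\mathcal A$, and $u=0.33\Delta$ for the $O(n)$ sets in $\mathcal A$. Both union bounds tend to zero, and a gap of $0.01\Delta$ remains. This proves (ii). ∎

The homogeneous quartic kernel has $\gamma^2=6$. Setting $\rho=1/2$ and $\Delta=1$ gives the first formula of the Introduction. For the unscaled kernel $(\sigma\cdot\sigma')^4$, the condition on the regularization is $C\ge2/n^4$. Changing $g$ cannot improve the exponent. Gaussian integration by parts gives $\gamma_4=\mathbb E[(Z^4-6Z^2+3)g(Z)]$, so $\gamma^2\le24$, and the possible saving is at most a factor of four.

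Theorem 1 explains the growth seen in Ref. [2]. The plaquette coefficients stand out individually after $O(\log n)$ samples. On a test configuration, however, they supply a signal of order $n$. The other $\sim n^4$ coefficients, each of size $m^{-1/2}$, supply noise of order $n^2/\sqrt m$.

### B. Ising gauge theory with products of samples

We now classify an admissible state $\mu$ against $U$, using only $m$ samples from $\mu$. The noise above can be suppressed by multiplying the evidence for each correlator instead of adding it. Define
$$f(\sigma)=\sum_{|S|=4}c_S\,\sigma_S-\frac{tP\Lambda}2,\qquad c_S=\prod_{i=1}^m\big(1+t\sigma_S^{(i)}\big),\qquad \Lambda=(1+t^2)^m. \tag{9}$$
The weight $c_S$ is the likelihood ratio for $S$ being an active plaquette, as in the theory of sparse signal detection [13].

This is still a kernel machine. Let $\sigma^I$ be the bondwise product of the samples indexed by $I\subseteq\{1,\dots,m\}$. Expanding $c_S$ gives
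$$\sum_{|S|=4}c_S\sigma_S=\sum_It^{|I|}\,e_4(\sigma^I\cdot\sigma),\qquad e_4(q)=\frac{q^4-(6n-8)q^2+3n(n-2)}{24}.$$
We call it the *product machine*. At $T=0$, a product of ground states is a ground state, so about $2\log_2n$ samples generate the $n^2$ that the SVM requires. Subset products are a standard source of pairwise independence [14]. We must show that their remaining dependence is harmless.

**Theorem 2.** *Let $\mu$ be admissible, with $t$ bounded away from zero. If $\Lambda/n^2$ stays between two positive constants, the product machine has accuracy*
$$\Phi\big(\rho t\sqrt{6\Lambda}/n\big)+o(1). \tag{10}$$
*If $\mu$ has more than the $P=\rho n$ active plaquettes assumed in (9), then (10) is a lower bound.*

The weights have heavy tails, so we need two lemmas. Let $c(v)=\prod_i(1+tv_i)$, with $v$ uniform on $\{\pm1\}^m$. Then $\mathbb Ec=1$ and $\mathbb Ec^2=\Lambda$.

**Lemma 2.** *Under the assumptions of Theorem 2, $\mathbb E[c^2\mathbf 1(c>R)]=o(\Lambda)$ for $R=n^3/\ln n$.*

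*Proof.* We have $\mathbb Ec^r=\psi(r)^m$, where $\psi(r)=[(1+t)^r+(1-t)^r]/2$. We claim that, for each $t\in(0,1]$, there are $\eta,\zeta>0$ with
$$\psi(2+\eta)<\psi(2)^{1+3\eta/2-\zeta}. \tag{11}$$
For $t=1$ this follows from $\psi(r)=2^{r-1}$. For $t=\tanh\beta<1$, we have $\psi(r)=\cosh(r\beta)/\cosh^r\beta$. It suffices to prove positivity of
$$F(\beta)=3\ln\psi(2)-2(\ln\psi)'(2)=3\ln\cosh2\beta-4\ln\cosh\beta-2\beta\tanh2\beta .$$
Now $F(0)=0$, and
$$F'(\beta)=4\big(\tanh2\beta-\tanh\beta-\beta\,\mathrm{sech}^2\,2\beta\big)>0$$
by the mean value theorem. This proves (11).

Pass to a subsequence along which $t$ converges. By continuity, (11) eventually holds with fixed $\eta$ and $\zeta$. Since $\Lambda\asymp n^2$,
$$\mathbb E[c^2\mathbf 1(c>R)]\le\psi(2+\eta)^mR^{-\eta}=O\big(\Lambda\,n^{-2\zeta}(\ln n)^\eta\big).\qquad ∎$$

We use de Jong's theorem [15] in the following form. Let $W=\sum_{|J|=k}W_J$ have variance one, with $k$ fixed. Suppose that each $W_J$ depends only on the members $(u_x)_{x\in J}$ of an independent family, and has mean zero when any one of them is averaged. If $\max_x\sum_{J\ni x}\mathbb EW_J^2\to0$ and $\mathbb EW^4\to3$, then $W$ converges in distribution to $Z$.

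From now on, $N=\binom n4$.

**Lemma 3.** *Take $r$ independent configurations with gauge-invariant laws, where $r$ may depend on $n$. Let $v_S\in\{\pm1\}^r$ list their values of $\sigma_S$. Suppose $h:\{\pm1\}^r\to\mathbb R$ satisfies, under the uniform measure,*
$$\mathbb Eh=0,\qquad\mathbb Eh^2=1,\qquad\mathbb E|h|\to0,\qquad\mathbb E[h^2\mathbf 1(|h|>\epsilon_nn^2)]\to0$$
*for some $\epsilon_n\to0$. Then $N^{-1/2}\sum_Sh(v_S)$, summed over the four-bond sets that are not plaquettes, converges in distribution to $Z$.*

*Proof.* Apply independent uniform gauge transformations, and condition on the untransformed configurations. Then $v_S$ is a fixed vector times $\prod_{x\in\partial S}u_x$, where the $u_x\in\{\pm1\}^r$ are independent and uniform. Sets whose boundaries are linearly independent over $\mathbb F_2$ have independent uniform $v_S$. All estimates below are uniform in the conditioning.

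For any centered function $h_1$ and any family $\mathcal S$ of non-closed four-bond sets, Lemma 1 gives
$$\mathrm{Var}\sum_{S\in\mathcal S}h_1(v_S)=O\big(|\mathcal S|\,\|h_1\|_2^2\big).$$
This permits two reductions. First, we can truncate, recenter and renormalize $h$ so that $\|h\|_\infty=o(n^2)$. Second, we can discard the $O(n^3)$ sets in which two bonds touch or are joined by a bond.

There remain $N'=[1-o(1)]N$ sets, with distinct boundaries of eight sites each. Their normalized sum has de Jong's form with $k=8$, and the maximum in his condition is $O(1/n)$.

For the fourth moment, note that there are $O(n^{2\ell})$ tuples of $\ell$ four-bond sets with closed symmetric difference. Indeed, a difference with $j$ bonds has $O(n^{\lfloor j/4\rfloor})$ choices, and the tuple contains at most $(4\ell-j)/2$ other bonds.

A term $\mathbb E\prod_{i=1}^4h(v_{S_i})$ vanishes if one boundary lies outside the span of the other three. Four cases remain.

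1. All four sets coincide. These terms contribute $N'\mathbb Eh^4=o(n^8)$.
2. The sets form two distinct equal pairs. These terms contribute $3N'(N'-1)$.
3. The boundaries have the pattern $(a,a,b,a+b)$. There are $O(n^6)$ such terms. Each is at most one in absolute value, by Cauchy–Schwarz conditional on the repeated variable.
4. The boundaries have rank three and sum to zero. There are $O(n^8)$ such terms. Conditioning on two variables and applying Cauchy–Schwarz in the third bounds each by $(\mathbb E|h|)^2=o(1)$.

The normalized fourth moment therefore tends to three. ∎

*Proof of Theorem 2.* We split the sum in (9) into three parts.

**Non-plaquettes.** Apply Lemma 3 to the $m$ training samples and the test sample, with $h=c(v)v_{m+1}/\sqrt\Lambda$. Here $\mathbb E|h|=\Lambda^{-1/2}\to0$, and Lemma 2 supplies the tail condition. For either class, this part is asymptotically normal with mean zero and variance $N\Lambda\asymp n^6$.

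**Inactive plaquettes.** Each of these $O(n)$ terms has second moment $\Lambda$. Their sum is $O_{\mathbb P}(n^2)$, which is negligible.

**Active plaquettes.** For $p\in\mathcal A$, the vector $(\sigma_p^{(i)})_{i\le m}$ has density $c(v)$ relative to the uniform measure. Put $\tilde c_p=c_p\mathbf 1(c_p\le R)$. Lemma 2 gives
$$\mathbb Ec_p=\Lambda,\qquad\mathbb E(c_p-\tilde c_p)=o(\Lambda),\qquad\mathbb E\tilde c_p^{\,2}\le R\Lambda .$$
For $t<1$ and $p\ne q$,
$$|\mathrm{Cov}(\tilde c_p\sigma_p,\tilde c_q\sigma_q)|\le\frac{|\mathrm{Cov}_\mu(\sigma_p,\sigma_q)|}{1-t^2}\,R\Lambda .$$
This is the tensorization of maximal correlation [16]. To see it, expand both functions in products of standardized plaquette variables from the independent samples. Only products with the same nonempty index set are correlated, and their correlation is at most that of a single $\mu$-sample in absolute value. For $t=1$ these covariances vanish.

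By (3), the truncated sum has variance $O(PR\Lambda)=o(P^2\Lambda^2)$. Hence
$$\sum_{p\in\mathcal A}c_p\sigma_p=P\Lambda\,[\langle\sigma_p\rangle+o_{\mathbb P}(1)],\qquad \sum_{p\in\mathcal A}c_p=P\Lambda\,[1+o_{\mathbb P}(1)], \tag{12}$$
where the second relation follows in the same way. The mean $\langle\sigma_p\rangle$ is $t$ for a test sample from $\mu$ and zero for one from $U$.

Since $P\Lambda\asymp\sqrt{N\Lambda}$, we conclude that $f(\sigma)$ is asymptotically normal, with mean $\pm tP\Lambda/2$ and variance $N\Lambda$. This gives (10). Additional active plaquettes only increase the mean on the class $\mu$. ∎

Any fixed accuracy below one is thus reached with
$$m=\frac{2\ln n}{\ln(1+t^2)}+O(1). \tag{13}$$
For the task of Ref. [2], the limiting formulas give 99% accuracy at $m\approx29n^2$ for the SVM and at $m\approx2\log_2n+1.9$ for the product machine. At $L=100$, these expressions evaluate to about $10^{10}$ and $31$ samples.

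The product machine needs no optimization. A prediction costs $O(mn^4)$ operations from (9), or $O(n^3)$ at $T=0$ from the kernel form. It also remains interpretable. At $T=0$, a set outside $\mathcal A$ has a nonzero coefficient with probability $2^{-m}$. Once $m-4\log_2n\to\infty$, its decision function is therefore exactly the Hamiltonian, up to scale and offset, with probability tending to one.

### C. Diluted Ising gauge theory

We next show that (10) cannot be improved by an algorithm that has to discover the constraints. Fix $0<\rho<1/4$, put $P=\lfloor\rho n\rfloor$, and let $t$ be bounded away from zero. Let $\mathcal C$ consist of all admissible states with plaquette mean $t$ and at least $P$ active plaquettes, under all relabelings of the spins. This class includes the admissible undiluted theories with that mean.

**Theorem 3.** *Suppose $\Lambda/n^2$ stays between two positive constants. Consider all algorithms that receive $m$ samples from an unknown $\mu\in\mathcal C$ and any number from $U$, and that may know $d$, $n$, $P$ and $t$. Their best worst-case accuracy over $\mathcal C$ is*
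$$\Phi\big(\rho t\sqrt{6\Lambda}/n\big)+o(1),$$
*and the product machine attains it.*

The lower bound uses randomly placed disjoint constraints, as do lower bounds for testing Ising models [17]. It also uses Janson's second-moment method for identifying a likelihood ratio [18].

*Proof.* Attainment follows from Theorem 2, which holds along every sequence of states.

**A hard family.** For each direction $a$, take the plaquettes in the $(a,a+1 \bmod d)$ planes whose lowest corner has $x_a$ even and $x_{a+1}$ odd. Omit those crossing the periodic boundary. This leaves $n/4-o(n)$ bond-disjoint plaquettes. Choose $P$ of them as $\mathcal A$, and let $\mu$ have density $\prod_{p\in\mathcal A}(1+t\sigma_p)$ relative to $U$. This state is admissible.

Relabel the spins uniformly at random. Then $\mathcal A$ is a uniform family of $P$ disjoint four-element sets. Let $\mathcal L_r$ be the resulting density of $r$ samples relative to $U^{\otimes r}$. Samples from $U$ carry no information about $\mathcal A$. A rule with output $\varepsilon=\pm1$ has mean accuracy
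$$\tfrac12+\tfrac14\,\mathbb E_U\big[\varepsilon(\mathcal L_{m+1}-\mathcal L_m)\big], \tag{14}$$
where sample $m+1$ is the test sample. We will show that the product machine maximizes (14) up to $o(1)$.

For $r=m,m+1$, let $c_S^{(r)}$ be the weight formed from the first $r$ samples, and set
$$\Lambda_r=(1+t^2)^r,\qquad s_r^2=\frac{P^2\Lambda_r}N,\qquad X_r=\frac PN\sum_{|S|=4}\big(c_S^{(r)}-1\big)-\frac{s_r^2}2 .$$
Pass to a subsequence along which both $s_r$ converge, and use the same symbols for their limits.

The statistic $X_r$ is invariant under relabeling. Apply Lemma 3 with $h=(c-1)/\sqrt{\Lambda_r-1}$, and treat the plaquettes as in Theorem 2. Under $U^{\otimes r}$, we find that $X_r$ converges in distribution to $\xi_r\sim\mathcal N(-s_r^2/2,s_r^2)$. Under $\mathcal L_rU^{\otimes r}$, the second relation in (12) shifts the limit to $\xi_r+s_r^2$.

**The second moment.** Take two independent families $\mathcal A$ and $\mathcal A'$. Call a subfamily of $\mathcal A$ *matched* if its union is also a union of members of $\mathcal A'$. Matched subfamilies are closed under intersection and symmetric difference. They are therefore the unions of disjoint minimal ones, say of sizes $k_1,\dots,k_a$.

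The product of the two single-sample densities has uniform average $\prod_i(1+t^{2k_i})\le(1+t^2)^a$. Thus
$$\mathbb E_U\mathcal L_r^2\le\mathbb E\Lambda_r^a\le\sum_\ell\Lambda_r^\ell\,\mathbb E\binom a\ell .$$
Bound $\binom a\ell$ by the number of collections of $\ell$ disjoint nonempty matched subfamilies. With $n_0=n-4P$ and $P_i=P-j_1-\dots-j_{i-1}$, this gives
$$\mathbb E_U\mathcal L_r^2\le\sum_{\ell\ge0}\frac{\Lambda_r^\ell}{\ell!}\sum_{\substack{j_1,\dots,j_\ell\ge1\\ \sum j_i\le P}}\ \prod_{i=1}^\ell\frac{\binom{P_i}{j_i}^2}{\binom{n_0+4P_i}{4j_i}}. \tag{15}$$
The numerators count the choices of subfamilies in $\mathcal A$ and $\mathcal A'$. The denominators give the probability that their unions coincide.

For $j\le P_i$,
$$\binom{n_0+4P_i}{4j}\ge\binom{P_i}j^2\binom{n_0+2P_i}{2j}\ge\binom{P_i}j^2\binom{n_0+2j}{2j}.$$
Each factor in (15) is therefore at most $a_{j_i}$, where $a_j=\binom{n_0+2j}{2j}^{-1}$. Since $\rho<1/4$, we have $n_0\asymp n$. Hence $a_1=O(n^{-2})$, and $\sum_{j=2}^Pa_j\le a_2+Pa_3=O(n^{-4})$.

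It follows that the terms with some $j_i\ge2$ total $O(n^{-2})$. For fixed $\ell$, the term with all $j_i=1$ tends to $s_r^{2\ell}/\ell!$. Dominated convergence gives
$$\limsup_n\mathbb E_U\mathcal L_r^2\le e^{s_r^2}=\mathbb E\,e^{2\xi_r}. \tag{16}$$

**The optimal rule.** Let $\varphi_B(x)=\min(e^x,B)$. Expand the square below, and use (16), the two limit laws of $X_r$, and the identity $\mathbb E\varphi_B(\xi_r+s_r^2)=\mathbb E[e^{\xi_r}\varphi_B(\xi_r)]$. This gives
$$\limsup_n\mathbb E_U\big[\mathcal L_r-\varphi_B(X_r)\big]^2\le\mathbb E\big[e^{\xi_r}-\varphi_B(\xi_r)\big]^2 ,$$
and the right side tends to zero as $B\to\infty$.

Finally, the definitions give the exact identity
$$X_{m+1}-X_m=\frac{tP}N\,f(\sigma).$$
Since $\varphi_B$ is nondecreasing, $\varepsilon=\mathrm{sign}f$ maximizes (14) when each $\mathcal L_r$ is replaced by $\varphi_B(X_r)$. Letting $n\to\infty$ and then $B\to\infty$ shows that it maximizes (14) itself up to $o(1)$. Its accuracy is (10). The worst-case accuracy of any algorithm is at most its mean accuracy under the random relabeling, which completes the proof. ∎

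Optimal accuracy cannot decrease with $m$. Equation (13) is therefore the minimax sample complexity on $\mathcal C$ for every fixed target accuracy in $(1/2,1)$.

### D. 2d Ising gauge theory with unknown geometry

An alternative strategy is to reconstruct the Hamiltonian exactly and then classify by energy. A standard entropy argument, in the spirit of Ref. [8], shows that this costs more at positive temperature.

**Proposition 4.** *Consider the undiluted 2d theory at fixed $T\ge0$, with uniformly relabeled spins. Any algorithm that identifies all plaquettes with probability tending to one needs*
$$m\ge[2-o(1)]\frac{\ln n}{I(t)},\qquad I(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t).$$

*Proof.* At most $P\cdot24^P$ permutations of the bonds preserve the family of plaquettes. To see this, order the plaquettes so that each after the first shares a bond with an earlier one. The image of the first has $P$ choices. Every later image is forced, because each bond lies in exactly two plaquettes. Within each plaquette there are at most 24 orderings. The unknown family thus has entropy $n\ln n-O(n)$.

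With $\theta=\tanh(1/T)$, the Gibbs density relative to $U$ is $\prod_p(1+\theta\sigma_p)/(1+\theta^P)$. Its relative entropy is at most $P[I(t)+o(1)]$. The samples therefore carry at most $mP[I(t)+o(1)]$ nats about the family. Fano's inequality and $P=n/2$ give the claim. ∎

For $0<t<1$, Jensen's inequality gives $I(t)<\ln(1+t^2)$, and the ratio $\ln(1+t^2)/I(t)$ tends to two as $t\to0$. At every finite positive temperature, the product machine thus classifies with a constant fraction fewer samples than exact reconstruction requires.

## IV. Conclusions

We have determined the cost of learning the Ising gauge constraint with kernel methods. Polynomial-kernel SVMs need order $n^2$ samples because they accumulate noise from all the correlators that are not plaquettes. Weighting the same quartic correlators multiplicatively lowers the requirement to $2\ln n/\ln(1+t^2)+O(1)$. The resulting learning curve is minimax optimal, and the decision function remains an explicit polynomial in the spins.

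These results have limits. They are asymptotic, and we have not examined finite-size corrections. The product machine takes as inputs the mean plaquette and a lower bound on the number of constraints. Its optimality is a worst-case statement over a class whose hardest members are diluted. We have not proved a classification lower bound for the undiluted lattice alone, where additional information can exist. For example, in 2d with even $L$, the product of all spins equals one in every ground state, which gives accuracy $3/4$ with no training.

It would be interesting to find the optimal curve for the undiluted lattice at positive temperature. Another direction is constraints on more than four spins, where the tail estimate of Lemma 2 changes and a few exceptionally large weights may dominate the decision function.
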